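\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\el}{\varepsilon_{\mathrm{len}}}
\newcommand{\ea}{\varepsilon_{\mathrm{area}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The sharp rate at which bisecting circles determines regularity]{The sharp rate at which bisecting circles determines the regularity of a Jordan curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casey proved that a Jordan curve whose Carleson $\varepsilon$-function is $O(r^\alpha)$ is of class $C^{1,\beta}$, and Tolsa and Wang showed that one can take $\beta=\alpha$. The hypothesis says that the domain occupies about half of each small circle centered on the curve, and that it does so in a single arc. We drop the second requirement and control only the total length. We prove that the curve is still $C^{1,\alpha}$ when $1/2\le\alpha\le 1$. When $\alpha<1/2$ it is $C^{1,\alpha}$ outside finitely many double spirals, and such spirals do occur. For general rates, and for discs in place of circles, the threshold is an Osgood condition.
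\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a question that goes back to \cite{Bi87,BCGJ89} and was taken up in \cite{JTV21,Ca24}: how regular is a Jordan curve that cuts small circles almost in half? Throughout, $\Gamma\subset\R^2$ is a Jordan curve, $\Omega^+$ and $\Omega^-$ are the bounded and unbounded components of its complement, and $B(x,r)$ is an open disc. The classical way to measure bisection is the following.

\begin{definition}[Carleson $\varepsilon$-function]
For $x\in\Gamma$ and $r>0$, let $I^\pm(x,r)$ be a longest open arc of $\partial B(x,r)\cap\Omega^\pm$, and put
\[
\varepsilon(x,r)=\frac1r\max_{\pm}\big|\pi r-\HH^1(I^\pm(x,r))\big|.
\]
\end{definition}

Carleson's $\varepsilon^2$-conjecture, whose proof was completed by Jaye, Tolsa and Villa \cite{JTV21}, identifies the tangent points of $\Gamma$, up to a set of zero length, with the points where $\int_0^1\varepsilon(x,r)^2\,dr/r<\infty$. See \cite{FTV23} for higher dimensions and \cite{CTV25} for a version on Ahlfors regular boundaries. The study of higher regularity began with Casey \cite{Ca24}, and the best result known in the plane is this.

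\begin{proposition}[Casey \cite{Ca24}; Tolsa and Wang \cite{TW26}]\label{prop:known}
Let $0<\alpha\le1$. If $\varepsilon(x,r)\le C_0r^\alpha$ for all $x\in\Gamma$ and $r\le r_0$, then $\Gamma$ is a $C^{1,\alpha}$ curve.
\end{proposition}

Casey obtained $C^{1,\alpha/16}$ by reducing the problem to a criterion of David, Kenig and Toro \cite{DKT01}. The sharp exponent is due to Tolsa and Wang, who also treat open sets with Ahlfors regular boundary in every dimension. Casey, Engelstein and Toro \cite{CET26} prove a higher dimensional version for a spectral coefficient.

In all of these theorems the hypothesis forces $\Omega^+\cap\partial B(x,r)$ to be close to a half-circle, or to a hemisphere. We ask what happens when nothing is assumed about the shape of this set, and only its size is controlled.

\begin{definition}[Length and area defects]
For $x\in\Gamma$ and $r>0$, put
\[
\el(x,r)=\frac1r\Big|\pi r-\HH^1\big(\partial B(x,r)\cap\Omega^+\big)\Big|,\qquad
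\ea(x,r)=\frac1{r^2}\Big|\frac{\pi r^2}{2}-\big|B(x,r)\cap\Omega^+\big|\Big|.
\]
\end{definition}

Since $I^+\subset\partial B\cap\Omega^+\subset\partial B\setminus I^-$, and by polar coordinates,
\begin{equation}\label{eq:compare}
\el(x,r)\le\varepsilon(x,r),\qquad \ea(x,r)\le\sup_{t\le r}\el(x,t).
\end{equation}
The first inequality has no converse. For a union of alternate parallel strips of equal width, $\el$ vanishes at every boundary point and every radius, while $\varepsilon$ is close to $\pi$ at large radii. It also vanishes for a checkerboard and for the cross $\{z_1z_2>0\}$. So $\el$ does not measure flatness, and no regularity theorem can hold without a topological hypothesis such as the Jordan property. For Jordan curves, it turns out that exactly one kind of singularity survives.

\begin{definition}[Tight spiral point]
A point $p\in\Gamma$ is a \emph{tight spiral point} if $\sup_{z\in B(p,r)}\dist(z,\Gamma)=o(r)$ as $r\to0$, and a continuous branch of $\arg(x-p)$ tends to $+\infty$ along both subarcs of $\Gamma$ ending at $p$, or to $-\infty$ along both.
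\end{definition}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $0<\alpha\le1$, and assume that
\begin{equation}\label{eq:holder}
\el(x,r)\le C_0r^\alpha\qquad\text{for all }x\in\Gamma,\ r\le r_0.
\end{equation}
\begin{enumerate}
\item[(i)] If $\alpha\ge1/2$, then $\Gamma$ is a $C^{1,\alpha}$ curve.
\item[(ii)] If $\alpha<1/2$, then $\Gamma$ is locally $C^{1,\alpha}$ outside a finite set of tight spiral points.
\end{enumerate}
For every $\alpha<1/2$ there is a Jordan curve that satisfies \eqref{eq:holder} and has a tight spiral point.
\end{theorem}

Every $C^{1,\alpha}$ Jordan curve satisfies \eqref{eq:holder}. Thus \eqref{eq:holder} characterizes these curves precisely when $\alpha\ge1/2$. If $\Gamma$ is known in advance to be a Lipschitz graph with constant less than $1$, the $C^{1,\alpha}$ regularity is contained in \cite[Section 3]{TW26}. The difficulty here is that no flatness, porosity or rectifiability is given.

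Theorem \ref{thm:main} is a special case of the next two theorems. We call $\omega:(0,\infty)\to(0,\infty)$ a \emph{Dini modulus} if $\omega(r)$ is nondecreasing, $\omega(r)/r$ is nonincreasing, and
\[
\omega^*(r):=\int_0^r\omega(t)\,\frac{dt}t<\infty .
\]
Note that $\omega\le\omega^*$. A point of $\Gamma$ is \emph{regular} if $\Gamma$ is a $C^1$ graph near it. We write $\Sigma$ for the closed set of the remaining points of $\Gamma$.

\begin{theorem}\label{thm:general}
Let $\omega$ be a Dini modulus, and assume that
\begin{equation}\label{eq:area}
\ea(x,r)\le C_0\,\omega(r)\qquad\text{for all }x\in\Gamma,\ r\le r_0.
\end{equation}
Then $\Sigma$ is a finite set of tight spiral points. Near every other point, $\Gamma$ is the graph of a function whose derivative has modulus of continuity $O(\omega^*)$. Moreover, $\Sigma$ is empty in each of the following cases:
\begin{enumerate}
\item[(a)] $\int_0^1\omega(r)^{-1}\,dr=\infty$;
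\item[(b)] $\int_0^1\omega(r)^{-2}\,dr=\infty$, and \eqref{eq:area} is strengthened to
\begin{equation}\label{eq:length}
\el(x,r)\le C_0\,\omega(r)\qquad\text{for all }x\in\Gamma,\ r\le r_0;
\end{equation}
\item[(c)] $\sup\{\varepsilon(x,r):x\in\Gamma,\ r\le r_0\}<\pi$.
\end{enumerate}
\end{theorem}

Case (c) contains Proposition \ref{prop:known}. Since $\varepsilon\le\pi$ always, it shows that decay is needed only for the area defect, provided that $\varepsilon$ stays away from its trivial bound. The definition of a tight spiral point also shows that $\Sigma$ is empty if $\Gamma$ is porous, for instance if it is Ahlfors regular or a quasicircle.

The Osgood conditions in (a) and (b) are sharp, and the threshold $1/2$ is special to the plane.

\begin{theorem}\label{thm:examples}
Let $\omega$ be a Dini modulus.
\begin{enumerate}
\item[(a)] If $\int_0^1\omega(r)^{-1}\,dr<\infty$, then some Jordan curve with $\Sigma\ne\emptyset$ satisfies \eqref{eq:area}.
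\item[(b)] If $\int_0^1\omega(r)^{-2}\,dr<\infty$ and $\omega(r)^2/r$ is nonincreasing, then some Jordan curve with $\Sigma\ne\emptyset$ satisfies \eqref{eq:length}.
\item[(c)] For each $n\ge3$ there is a bounded domain $D\subset\R^n$ whose boundary is a topological manifold but not a $C^1$ hypersurface, and such that, for $x\in\partial D$ and small $r$,
\[
\left|\frac{\HH^{n-1}(\partial B(x,r)\cap D)}{\HH^{n-1}(\partial B(x,r))}-\frac12\right|\le Cr\log^2\frac1r .
\]
\end{enumerate}
\end{theorem}

We do not decide what happens at the rate $O(r)$ when $n\ge3$, and we do not describe the singular set of planar open sets that are not Jordan domains.

We divide the proof of Theorem \ref{thm:general} into three lemmas. We say that nonempty closed sets converge if their distance functions converge locally uniformly. A \emph{blow-up} of $\Gamma$ is a limit of sets $(\Gamma-x_j)/r_j$ with $x_j\in\R^2$ and $r_j\to0$.

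\begin{lemma}\label{lem:1}
Assume \eqref{eq:area}. Then every blow-up of $\Gamma$ is a line, a union of equally spaced parallel lines similar to $\R\times\Z$, or the whole plane.
\end{lemma}

\begin{lemma}\label{lem:2}
Assume \eqref{eq:area}. Then $\Sigma$ is finite. Each $p\in\Sigma$ is a tight spiral point, and $\limsup\varepsilon(x,r)=\pi$ as $x\to p$ in $\Gamma$ and $r\to0$.
\end{lemma}

\begin{lemma}\label{lem:3}
Assume \eqref{eq:area} and that $\Sigma\neq\emptyset$. Then $\int_0^1\omega(r)^{-1}\,dr<\infty$. If \eqref{eq:length} holds, then $\int_0^1\omega(r)^{-2}\,dr<\infty$.
\end{lemma}

Lemmas \ref{lem:2} and \ref{lem:3}, together with the estimate \eqref{eq:graph} below at regular points, give Theorem \ref{thm:general}. Theorem \ref{thm:main} then follows from \eqref{eq:compare} and Theorems \ref{thm:general} and \ref{thm:examples}(b), with $\omega(r)=r^\alpha$.

The exponent $1/2$ arises as follows. Near a spiral point, $\Gamma$ looks like a stack of parallel strands. Suppose that the gaps on the two sides of a strand are $\delta$ and $\delta(1+t)$. A circle of intermediate radius, centered on the strand, reaches past only one of its neighbors, along an arc of angle about $\sqrt t$. So \eqref{eq:holder} forces $t\lesssim\delta^{2\alpha}$. Gaps that shrink this slowly can have a finite sum only if $2\alpha<1$.

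Several ideas are borrowed. Smoothing by radial kernels, and placing a blow-up inside a real analytic set, come from \cite{JTV21}. The link between vanishing circular means, odd reflection and Coxeter systems of lines is known from the work of Agranovsky and Quinto \cite{AQ96} on compactly supported functions. Domains that cut all balls centered on the boundary in a fixed proportion are studied in \cite{MPS06}. Carrying a cone down through all scales is in the spirit of Preiss \cite{P87}, and the loop used in Lemma \ref{lem:height} is that of the Poincar\'e--Bendixson theorem.

In Section \ref{sec:prelim} we show that flatness at one small scale implies regularity. Sections \ref{sec:1}, \ref{sec:2} and \ref{sec:3} contain the proofs of Lemmas \ref{lem:1}, \ref{lem:2} and \ref{lem:3}. Section \ref{sec:examples} contains the examples.

\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:3} we assume \eqref{eq:area}. Replacing $\omega$ by $C_0\omega$ and decreasing $r_0$, we may suppose that $C_0=1$ and $2r_0<\diam\Gamma$. The letters $C,c$ denote positive absolute constants. Put $f=1$ on $\Omega^+$ and $f=-1$ elsewhere, so that
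\begin{equation}\label{eq:means}
\Big|\int_{B(x,r)}f\Big|=2r^2\ea(x,r)\le 2r^2\omega(r)\qquad\text{for }x\in\Gamma,\ r\le r_0.
\end{equation}
We use the centered version of the Jones $\beta$-numbers,
\[
\beta(x,r)=\frac1r\,\min_{L\ni x}\ \sup_{y\in\Gamma\cap B(x,r)}\dist(y,L),
\]
where $L$ ranges over the lines through $x$.

\begin{lemma}[Flatness Lemma]\label{lem:flat}
There are $\eta_0\in(0,1/100)$ and $r_1\in(0,r_0]$ with the following property. Let $x\in\Gamma$, $r\le r_1$ and $\eta\le\eta_0$. Suppose that, in orthonormal coordinates centered at $x$, we have $\Gamma\cap B(x,r)\subset\{|z_2|\le\eta r\}$. Then $\Gamma\cap(-r/8,r/8)^2$ is the graph of a $C^1$ function $g$ on $(-r/8,r/8)$, with $|g'|\le C(\eta+\omega^*(r))\le1/100$. Moreover, whenever the arguments lie in this interval,
\begin{equation}\label{eq:graph}
|g'(t)-g'(t')|\le C\omega^*(|t-t'|),\qquad |g(t+s)+g(t-s)-2g(t)|\le Cs\,\omega(s)\quad(s>0).
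\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: flatness improves.} Let $y\in\Gamma$ and $s\le r_0$, and suppose that $b=\beta(y,s)$ and $\omega(s)$ are small. Normalize $B(y,s)$ to be the unit disc, with the optimal line horizontal. The function $f$ is constant on each of the two caps $B(0,1)\cap\{\pm z_2>b\}$, and by \eqref{eq:means} the two values are opposite. We may assume that $f=\operatorname{sign}z_2$ on the caps.

Fix a radially nonincreasing $\chi\in C_c^\infty(B(0,1/2))$ with integral $1$, and let $u=\chi*f$. Since $\chi$ is an average of normalized indicators of discs, \eqref{eq:means} gives $|u|\le\omega(s)$ on the normalized curve. Write $\chi*\operatorname{sign}z_2=\Phi(z_2)$, so that $\Phi'(0)>0$. The function $u-\Phi(z_2)$ has $C^2$ norm at most $Cb$ on $B(0,1/2)$. Hence $|\nabla u(0)|\ge c$, and for points $z$ of the curve with $|z|<\theta\le1/2$, Taylor's formula gives
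\[
|\nabla u(0)\cdot z|\le|u(z)|+|u(0)|+Cb|z|^2+Cz_2^2\le2\omega(s)+Cb\theta^2+Cb^2 .
\]
So $\beta(y,\theta s)\le C\theta b+C\theta^{-1}(b^2+\omega(s))$. Fixing a small $\theta$, we find $c_0>0$ such that
\begin{equation}\label{eq:improve}
\beta(y,\theta s)\le\tfrac12\beta(y,s)+C\omega(s)\qquad\text{if }\beta(y,s)\le c_0\text{ and }\omega(s)\le c_0 .
\end{equation}

\emph{Step 2: a Lipschitz graph.} Let $y\in\Gamma\cap B(x,r/2)$ and $s_k=\theta^kr/2$. Then $\beta(y,s_0)\le4\eta$. If $\eta_0$ and $r_1$ are small, we can iterate \eqref{eq:improve} and obtain $\sum_k\beta(y,s_k)\le C(\eta+\omega^*(r))$. The curve meets every circle $\partial B(y,s)$ with $s\le r_0$. Therefore the optimal lines at scales $s_k$ and $s_{k+1}$ make an angle at most $C(\beta(y,s_k)+\beta(y,s_{k+1}))$, and the optimal line at scale $s_0$ has slope at most $C\eta$.

It follows that every chord from $y$ to a point of $\Gamma\cap B(y,r/2)$ has slope at most $C(\eta+\omega^*(r))$. Longer chords in $B(x,r)$ have slope at most $C\eta$ by hypothesis. As in Step 1, $f$ has opposite signs above and below the strip $\{|z_2|\le\eta r\}$ in $B(x,r)$, so $\Gamma$ meets every vertical segment across the square $(-r/4,r/4)^2$. Thus in this square $\Gamma$ is the graph of a function $g$ with Lipschitz constant $C(\eta+\omega^*(r))\le1/100$, and it separates $\Omega^+$ from $\Omega^-$.

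\emph{Step 3: a barrier.} Take a compact subinterval of $(-r/8,r/8)$, and translate the variable so that it is $[0,\ell]$. Let $a$ be the affine function that agrees with $g$ at $0$ and $\ell$, and define $w$ by
\[
w''(t)=-\frac{\omega(t)}t-\frac{\omega(\ell-t)}{\ell-t},\qquad w(0)=w(\ell)=0 .
\]
Then $w'(0)=-w'(\ell)=\omega^*(\ell)$ and $0\le w\le\int_0^\ell\min(t,\ell-t)|w''(t)|\,dt\le2\ell\omega(\ell)$. We claim that $|g-a|\le50w$.

Suppose that $g-a-50w$ has a positive maximum at $t_0\in(0,\ell)$, and let $d=\min(t_0,\ell-t_0)$. For $|t-t_0|<d$ we have $w''(t)\le-\omega(d)/(2d)$, and therefore
\[
g(t)\le g(t_0)+m(t-t_0)-\frac{50\,\omega(d)}{4d}(t-t_0)^2
\]
for some $m$. The Lipschitz bound forces $|m|\le1/100$. Consider the disc of radius $d$ centered at $(t_0,g(t_0))$. The part of it below the graph is contained in the half-disc below the line of slope $m$. It omits the region between the graph and that line over $|t-t_0|\le d/2$, which lies in the disc and has area at least $\frac{50}{48}d^2\omega(d)$. This contradicts \eqref{eq:area}. The bound $g-a\ge-50w$ is symmetric, and the claim follows.

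Evaluating the claim at $\ell/2$ gives the second estimate in \eqref{eq:graph}. If $g$ is differentiable at $0$ and $\ell$, the claim also shows that $g'(0)$ and $g'(\ell)$ are within $50\omega^*(\ell)$ of $a'$. As $g$ is Lipschitz, it follows that $g$ is $C^1$ and satisfies the first estimate.
\end{proof}

\begin{definition}[Flatness radius]
For $x\in\Gamma$, let
\[
\delta(x)=\sup\{r\in(0,r_1]:\beta(x,r)\le\eta_0\},\qquad\text{where }\sup\emptyset=0 .
\]
\end{definition}

Since discs are open, the supremum is attained when it is positive. By the Flatness Lemma,
\begin{equation}\label{eq:sigma}
\Sigma=\{x\in\Gamma:\delta(x)=0\},\qquad \delta(x)\le8\dist(x,\Sigma).
\end{equation}
Also, $\delta$ is bounded away from $0$ on compact sets of regular points.

\section{Proof of Lemma \ref{lem:1}}\label{sec:1}

We first show that blow-ups are made of lines. We then use the Jordan property to rule out crossings. Note that translates and dilates of blow-ups are blow-ups, and so are limits of blow-ups, by a diagonal argument.

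\begin{lemma}[Reflection Lemma]\label{lem:reflect}
A blow-up $S\ne\R^2$ is the union of a locally finite family of lines, and it is invariant under reflection in each of them.
\end{lemma}

\begin{proof}
Let $S=\lim(\Gamma-x_j)/r_j$. Along a subsequence, the functions $f(x_j+r_j\,\cdot)$ converge weak-$*$ in $L^\infty$ to some $F$. Off $S$, the function $F$ is locally constant with values $\pm1$. By \eqref{eq:means}, it has integral zero over every disc centered on $S$. In particular $S$ has no isolated points, and
\begin{equation}\label{eq:zeroset}
S=\{z:u_t(z)=0\text{ for all }t>0\},\qquad u_t(z):=\int e^{-t|z-y|^2}F(y)\,dy .
\end{equation}
Indeed, a Gaussian is a superposition of indicators of discs, while $tu_t(z)\to\pm\pi$ as $t\to\infty$ if $z\notin S$.

The functions $u_t$ are real analytic, and one of them is not identically zero. By the structure theorem for real analytic sets \cite[Chapter 6]{KP02}, its zero set $Z\supset S$ is a one-dimensional analytic submanifold outside a closed discrete set $P$.

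Let $z\in S\setminus P$. Then $Z$ divides a neighborhood of $z$ into two parts, and $F$ is constant on each. The two values are opposite, because the means of $F$ about $z$ vanish. Hence $S$ contains an arc of $Z$ through $z$. At a point $y$ of this arc with curvature $\kappa$,
\[
0=\Big|\int_{B(y,s)}F\Big|=\tfrac23|\kappa|s^3+o(s^3)\qquad(s\to0).
\]
So the arc is a segment. By analyticity and \eqref{eq:zeroset}, $S$ contains the whole line spanned by it.

The lines contained in $Z$ form a locally finite family, since $Z$ would not be a manifold at any point of a limit of distinct lines. So the union of the lines contained in $S$ is closed. It contains the dense subset $S\setminus P$ of $S$, and thus equals $S$.

Finally, suppose that $S$ contains the line $\{y_2=0\}$. Then for all real $z_1$ and all $t>0$,
\[
\int_\R e^{-t(z_1-y_1)^2}\int_0^\infty e^{-ty_2^2}\big(F(y_1,y_2)+F(y_1,-y_2)\big)\,dy_2\,dy_1=0 .
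\]
Convolution with a Gaussian is injective on $L^\infty(\R)$. So for almost every $y_1$ the inner integral vanishes for all rational $t>0$, and hence for all $t>0$. By uniqueness of the Laplace transform, $F$ is odd in $y_2$. By \eqref{eq:zeroset}, $S$ is symmetric in the line.
\end{proof}

An \emph{$m$-star} is a union of $m$ lines through one point, its vertex, with consecutive angles $\pi/m$. By the Reflection Lemma, the lines of a blow-up $S\ne\R^2$ that pass through a given point of $S$ form a star.

Fix $m\ge2$, and let $\tau=1/(1000m)$. We say that a closed set $E$ is \emph{$\eta$-starred in $B(y,r)$} if, for some $m$-star $X$ with vertex $y$,
\[
|\dist(\cdot,E)-\dist(\cdot,X)|\le\eta r\qquad\text{on }B(y,r).
\]

\begin{lemma}[Persistent Star Lemma]\label{lem:star}
There are $\eta\in(0,\tau)$ and $\rho>0$ such that, if $r\le\rho$ and $\Gamma$ is $\eta$-starred in $B(y,r)$, then $\Gamma$ is $\eta$-starred in $B(y',r/4)$ for some $y'\in B(y,\tau r)$.
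\end{lemma}

\begin{proof}
We claim that, for small $\eta$, a blow-up that is $\eta$-starred in $B(0,1)$ coincides in $B(0,3/4)$ with an $m$-star whose vertex lies in $B(0,\tau)$. It is enough to prove this conclusion for large $k$ when $S_k$ are blow-ups whose distance functions converge, uniformly on $B(0,1)$, to that of an $m$-star $X$ with vertex $0$.

For large $k$ we have $S_k\ne\R^2$. Consider the lines of $S_k$ that meet $B(0,3/4)$. Any limit of such lines is a line of $X$. Two distinct ones, $L_k$ and $L_k'$, cannot have the same limit along a subsequence, because repeated reflection would then give $\dist(\cdot,S_k)\to0$ on $B(0,1)$. This is clear if they are parallel. If they meet at $v_k$ at an angle $a_k$, then $a_k(1+|v_k|)\to0$, and $S_k$ contains all the rotations of $L_k$ about $v_k$ by multiples of $a_k$.

Hence, for large $k$, exactly $m$ lines of $S_k$ meet $B(0,3/4)$, one near each line of $X$. Two of them meet at a point $v_k\to0$, at an angle tending to $\pi/m$. The lines of $S_k$ through $v_k$ form an $m'$-star with $m'\le m$, and that angle is at least $\pi/m'$. So $m'=m$ for large $k$, which proves the claim.

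Fix such an $\eta$, and suppose that the lemma fails for discs $B(y_j,s_j)$ with $s_j\to0$. A subsequence of $(\Gamma-y_j)/s_j$ converges to a blow-up $S$ that is $\eta$-starred in $B(0,1)$. Let $X'$ be the star given by the claim, and let $v$ be its vertex. Then $\dist(\cdot,S)=\dist(\cdot,X')$ on $B(v,1/4)$. So $\Gamma$ is $\eta$-starred in $B(y_j+s_jv,s_j/4)$ for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:1}]
Let $S\neq\R^2$ be a blow-up. If its lines are parallel, the Reflection Lemma shows that $S$ is a single line or is similar to $\R\times\Z$. Suppose instead that two of them meet. Dilating about their common point, we see that some $m$-star with $m\ge2$ is a blow-up.

Thus $\Gamma$ is $\eta$-starred in some disc $B(y_0,s_0)$ with $s_0\le\rho$. By Lemma \ref{lem:star}, it is $\eta$-starred in discs $B(y_k,s_k)$ with $s_k=4^{-k}s_0$ and $|y_{k+1}-y_k|\le\tau s_k$. The centers converge to a point $p\in\Gamma$, and $|y_k-p|\le2\tau s_k$. So there are $m$-stars $X_k$ with vertex $p$ such that
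\begin{equation}\label{eq:stars}
|\dist(\cdot,\Gamma)-\dist(\cdot,X_k)|\le3\tau s_k\qquad\text{on }B(p,s_k/2).
\end{equation}
Comparing $X_k$ and $X_{k+1}$ at distance $s_k/10$ from $p$, we can choose the direction $\theta_k$ of a ray of $X_k$ so that $|\theta_{k+1}-\theta_k|\le50\tau$. Let $\theta(s)$ be the piecewise affine function with $\theta(s_{k+1})=\theta_k$.

If $z\in\Gamma$ and $s_{k+2}\le|z-p|\le s_{k+1}$, then by \eqref{eq:stars} the angle $\arg(z-p)-\theta(|z-p|)$ is within $100\tau=1/(10m)$ of a multiple $j(z)\pi/m$. The class of $j(z)$ modulo $2m$ is a locally constant function on $\Gamma\cap B(p,s_1)\setminus\{p\}$. Applying \eqref{eq:stars} on $X_k\cap\partial B(p,s_k/8)$, we see that this function takes all $2m\ge4$ values in every neighborhood of $p$. But $p$ has a punctured neighborhood in $\Gamma$ with only two components. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:touch}
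If $p\in\Sigma$, then $(\Gamma-p)/r\to\R^2$ as $r\to0$. If $z\notin\Gamma$, then every point of $\Gamma$ nearest to $z$ is regular. In particular, the regular points are dense in $\Gamma$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:1}, a limit of $(\Gamma-p)/r_j$ other than $\R^2$ is a single line near $0$, which would give $\delta(p)>0$. If $y\in\Gamma$ is nearest to $z\notin\Gamma$, then every limit of $(\Gamma-y)/r_j$ omits a half-plane, so $y\notin\Sigma$. Such points $y$ are dense because $\Gamma$ has empty interior.
\end{proof}

\section{Proof of Lemma \ref{lem:2}}\label{sec:2}

Where the flatness radius is small, the curve looks like a stack of parallel strands. A strand that runs into a singular point must bring its neighbors with it, and a Jordan curve has only two ends to offer at that point. We now make this precise.

\begin{lemma}[Stripes Lemma]\label{lem:stripes}
For each integer $M\ge100$ there is $\delta_M>0$ with the following property. Let $x\in\Gamma$ and $0<\delta:=\delta(x)\le\delta_M$. In suitable orthonormal coordinates centered at $x$, the part of $\Gamma$ in the square $Q=(-(M+\frac12)\delta,(M+\frac12)\delta)^2$ is the union of the graphs $\Gamma_k$ of $C^1$ functions $g_k$, $|k|\le M$, with
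\[
g_0(0)=0,\qquad |g_k-k\delta|\le10^{-3}\delta,\qquad|g_k'|\le10^{-3}.
\]
Moreover,
\begin{gather}
|g_k(t+s)+g_k(t-s)-2g_k(t)|\le Cs\,\omega(s)\qquad\text{for }|t|\le2\delta,\ 0<s\le2\delta,\label{eq:second}\\
\delta(y)=\dist(y,\Gamma\setminus\Gamma_k)\qquad\text{for }y\in\Gamma_k\cap B(x,50\delta).\label{eq:gap}
\end{gather}
\end{lemma}

\begin{proof}
Let $0<\delta(x_j)\to0$, and suppose that $(\Gamma-x_j)/\delta(x_j)\to S$. It suffices to prove the conclusion at $x=x_j$ for large $j$.

The set $S\cap B(0,1)$ lies within $\eta_0$ of a line. So, by Lemma \ref{lem:1} and after a rotation, $S$ is a line or $S=\R\times h\Z$ with $h\ge1$. If $S$ were a line, or if $h>1$, then $\beta(x_j,t\delta(x_j))\to0$ for some $t>1$, contrary to the definition of $\delta(x_j)$. Hence $S=\R\times\Z$.

Apply the Flatness Lemma with radius $\delta/2$ and $\eta=o(1)$ at every point of $\Gamma\cap Q$. This gives the graphs, with $g_k-k\delta=o(\delta)$ and $g_k'=o(1)$ as $j\to\infty$. It also gives \eqref{eq:second} for $s\le\delta/20$. The full range follows, because a second difference with step $s$ is a sum of $40^2$ second differences with step $s/40$.

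Let $y\in\Gamma_k\cap B(x,50\delta)$ and $d=\dist(y,\Gamma\setminus\Gamma_k)=(1+o(1))\delta$. Then $\beta(y,d)\le\eta_0$. If $d<r\le20\delta$, then $\Gamma\cap B(y,r)$ contains points at distance at least $r/3$ from $y$ in an almost horizontal and in an almost vertical direction, so $\beta(y,r)>\eta_0$. If $20\delta<r\le r_1$, then again $\beta(y,r)>\eta_0$, since otherwise the Flatness Lemma would place $\Gamma\cap B(y,2\delta)$ in a single graph of slope at most $1/100$. This proves \eqref{eq:gap}.
\end{proof}

From now on $M=100$ unless stated otherwise. We call $x\in\Gamma$ \emph{narrow} if $0<\delta(x)\le\delta_{100}$, and we call the $\Gamma_k$ the \emph{leaves} at $x$. By \eqref{eq:gap}, $\delta$ is continuous at narrow points.

Orient $\Gamma$ so that it winds once positively around $\Omega^+$. Then $\Omega^+$ lies to the left and $\Omega^-$ to the right at every regular point. Thus the gaps between leaves lie alternately in $\Omega^+$ and $\Omega^-$, and consecutive leaves are oppositely oriented.

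For narrow $x$, let $\sigma^\pm(x)$ be the first point at which the normal ray from $x$ into $\Omega^\pm$ returns to $\Gamma$. These two points lie on $\Gamma_1$ and $\Gamma_{-1}$, in some order. They are regular, they satisfy $|\sigma^\pm(x)-x|\le2\delta(x)$, and they depend continuously on $x$.

\begin{lemma}[Two Arms Lemma]\label{lem:arms}
Let $p\in\Sigma$, and suppose that all points of $\Gamma$ close to $p$ on one side of $p$ are regular. Then the same holds on the other side, and near $p$ the maps $\sigma^\pm$ send each side into the other. Moreover, $\Sigma$ is finite.
\end{lemma}

\begin{proof}
Order a small subarc of $\Gamma$ around $p$ by the orientation, and suppose for definiteness that the arc $[a,p)$ is regular. If $a$ is close to $p$, then by \eqref{eq:sigma} this arc consists of narrow points. Its image under $\sigma=\sigma^+$ or $\sigma=\sigma^-$ is then a path of regular points of the ordered subarc that tends to $p$. Such a path stays on one side of $p$, and covers all points close to $p$ on that side.

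To find the side, let $x_0=a$, and let $x_{n+1}$ follow $x_n$ at arclength $\delta(x_n)$ along its leaf. Then $x_n\to p$, since $\delta$ is bounded below on compact subarcs of $[a,p)$. The points $\sigma(x_n)$ and $\sigma(x_{n+1})$ lie on one leaf adjacent to that of $x_n$, which is oppositely oriented. So $\sigma(x_{n+1})$ precedes $\sigma(x_n)$. A decreasing sequence that tends to $p$ lies after $p$. This, and the symmetric argument, prove the first assertion.

To prove finiteness, we may assume that $\Sigma$ has at least three points. Let $\gamma$ be a component of $\Gamma\setminus\Sigma$, running from $q$ to $p$, and suppose that all its points are narrow. Then $\sigma^+(\gamma)$ is connected, so it lies in one component $\gamma'$ of $\Gamma\setminus\Sigma$. By the first assertion, $\gamma'$ begins at $p$ and ends at $q$. Hence $\Gamma=\gamma\cup\gamma'\cup\{p,q\}$, a contradiction.

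So every component contains a point with $\delta>\delta_{100}$, and has diameter at least $\delta_{100}/8$ by the Flatness Lemma. By uniform continuity of a parametrization, $\Gamma$ contains only finitely many disjoint arcs of that size. Since regular points are dense, $\Sigma$ consists of the endpoints of these finitely many components.
\end{proof}

Fix $p\in\Sigma$. Choose disjoint short arcs $A=[a,p)$ and $A'=(p,a']$ of narrow points, which we call the \emph{arms} at $p$. Near $p$ we have $\Gamma=A\cup\{p\}\cup A'$.

\begin{lemma}[Height Lemma]\label{lem:height}
There is a continuous function $H:A\cup A'\to\R$ with these properties.
\begin{enumerate}
\item[(i)] On each arm, $H$ differs by a constant from a continuous branch of $\pm\frac1\pi\arg(x-p)$, with the same sign on both arms.
\item[(ii)] For $x\in A\cup A'$ close to $p$, after possibly reversing the numbering of the leaves at $x$,
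\begin{equation}\label{eq:height}
|H(y)-H(x)-k|\le\tfrac1{10}\qquad\text{for }y\in\Gamma_k\cap B(x,5\delta(x)).
\end{equation}
\item[(iii)] $H(x)\to+\infty$ as $x\to p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be a continuous branch of $\arg(\cdot-p)$ on $A\cup A'$. For $x$ close to $p$, the square $Q$ at $x$ omits $p$, so it carries a continuous branch $\vartheta$ of $\arg(\cdot-p)$. On each leaf, $n=(\theta-\vartheta)/2\pi$ is a constant integer. For $x\in A$ close to $p$, the integers
\[
n^\pm=n(\sigma^\pm(x))-n(x)
\]
do not depend on the choice of $\vartheta$ and are continuous in $x$. So they are constants.

Consider the loop that follows $A'$ from $\sigma^-(x)$ to $\sigma^+(x)$ and returns along the normal segment through $x$. Its winding number about $p$ is $n^+-n^-$. Its winding number about $a$ is $0$, because it lies in a small disc centered at $p$. The path $A\cup\{p\}$ from $a$ to $p$ meets the loop only at $x$, where it crosses the segment transversally. Therefore $e:=n^+-n^-=\pm1$.

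Set $H=\theta/\pi$ on $A$ and $H=\theta/\pi-n^+-n^-$ on $A'$. The integer $H-\vartheta/\pi$ is constant on each leaf. When we pass from a leaf in $A$ to the adjacent leaf across a gap in $\Omega^\pm$, it changes by $2n^\pm-n^+-n^-=\pm e$. As we move through the stack, the gaps alternate between $\Omega^+$ and $\Omega^-$, and by Lemma \ref{lem:arms} the leaves alternate between $A$ and $A'$. So the change is the same at every step. After possibly reversing the numbering,
\[
H=\vartheta/\pi+k+\text{const}\qquad\text{on }\Gamma_k,\quad |k|\le10 .
\]
Since $|x-p|\ge100\delta(x)$, this gives (ii). Properties (i) and (ii) are unaffected if $H$ is replaced by $-H$.

For $x\in A$ close to $p$, let $T_\pm(x)$ be the point where the normal line at $x$ meets $\Gamma_{\pm2}$, the leaves being numbered as in (ii). The maps $T_\pm$ are continuous, take values in $A$, have no fixed points, and tend to $p$ as $x\to p$. So each of them moves all points forward along $A$, or moves all points backward.

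Suppose that $T_+$ moves points forward. The point $T_-(T_+(x))$ lies on the leaf $\Gamma_0$ at $x$, which is a subarc of $A$ containing $x$ but not $T_+(x)$. So it precedes $T_+(x)$, and $T_-$ moves points backward. Replacing $H$ by $-H$ exchanges $T_+$ and $T_-$. Hence we may assume in any case that $T=T_-$ moves points backward on some arc $[x_0,p)\subset A$, and that $H(T(x))\le H(x)-1$ there.

The iterates of $x\in[x_0,p)$ must leave $[x_0,p)$, since otherwise they would converge to a fixed point of $T$. Say that they leave after $N(x)$ steps. Then $N(x)\to\infty$ as $x\to p$, because $T(x)\to p$. Since $H$ is bounded on $[a,x_0]$, the difference $H(x)-N(x)$ is bounded below. This proves (iii) on $A$. For $x\in A'$ close to $p$ we have $\sigma^+(x)\in A$ and $|H(x)-H(\sigma^+(x))|\le2$, which proves (iii) on $A'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:2}]
The set $\Sigma$ is finite by Lemma \ref{lem:arms}. Each $p\in\Sigma$ is a tight spiral point by Corollary \ref{cor:touch} and Lemma \ref{lem:height}. Given any $M\ge100$, the Stripes Lemma applies at all $x\in\Gamma\setminus\{p\}$ close enough to $p$. An arc of $\partial B(x,M\delta(x))$ that misses $\Gamma$ then lies in a strip of width $2\delta(x)$, and so subtends an angle at most $CM^{-1/2}$. Hence $\varepsilon(x,M\delta(x))\ge\pi-CM^{-1/2}$.
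\end{proof}

\section{Proof of Lemma \ref{lem:3}}\label{sec:3}

We show that consecutive gaps in a spiral are almost equal, and compare this with the fact that their sum is finite. In this section $\psi=\omega$ in general, and $\psi=\omega^2$ when \eqref{eq:length} is assumed.

\begin{lemma}[Equal Gaps Lemma]\label{lem:gaps}
Let $x$ be narrow, with $\delta=\delta(x)$ sufficiently small, and let $d_\pm=\dist(x,\Gamma_{\pm1})$. Then
\[
\delta\le d_\pm\le\delta+C\delta\,\psi(\delta).
\]
\end{lemma}

\begin{proof}
We use the coordinates of the Stripes Lemma, so $x=0$. By \eqref{eq:gap}, $\min(d_+,d_-)=\delta$. We may assume that $d_+=\delta<d_-$. Let $W_0$ and $W_1$ be the parts of $Q$ strictly above $\Gamma_0$ and $\Gamma_1$, and let $W_{-1}$ be the part strictly below $\Gamma_{-1}$.

On $[-2\delta,2\delta]$, each $g_k$ is within $C\delta\omega(\delta)$ of its affine interpolant. To see this, apply \eqref{eq:second} at a point $t$ where the deviation is largest, with $s$ the distance from $t$ to the nearer endpoint. In particular, in $B(0,2\delta)$ the set $W_0$ agrees with a half-plane bounded by a line through $0$, outside the $C\delta\omega(\delta)$-neighborhood of that line. So for $\delta\le t\le3\delta/2$,
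\begin{equation}\label{eq:own}
\Big||W_0\cap B(0,t)|-\frac{\pi t^2}2\Big|\le C\delta^2\omega(\delta),\qquad
\big|\HH^1(W_0\cap\partial B(0,t))-\pi t\big|\le C\delta\omega(\delta).
\end{equation}

\emph{The case $\psi=\omega$.} Almost everywhere in $B=B(0,3\delta/2)$ we have
\[
\pm f=2\cdot\mathbf 1_{W_0}-1-2\cdot\mathbf 1_{W_1}+2\cdot\mathbf 1_{W_{-1}} .
\]
By \eqref{eq:means} and \eqref{eq:own}, the areas of $W_1\cap B$ and $W_{-1}\cap B$ differ by at most $C\delta^2\omega(\delta)$. Let $V(d)$ be the area of the cap cut from $B$ by a line at distance $d$ from the center. In $B$, the leaves $\Gamma_{\pm1}$ are within $C\delta\omega(\delta)$ of lines, so $|W_{\pm1}\cap B|=V(d_\pm)+O(\delta^2\omega(\delta))$. Since $|V'|\ge\delta$ between $d_+$ and $d_-$, we get $d_--d_+\le C\delta\omega(\delta)$.

\emph{The case $\psi=\omega^2$.} Let $t=(d_++d_-)/2$. The circle $\partial B(0,t)$ meets only the leaves $\Gamma_0$ and $\Gamma_1$, and it meets $\Gamma_0$ in two points. On this circle, $\Omega^+$ coincides with $W_0\setminus\overline{W_1}$ or with $W_1\cup(Q\setminus\overline{W_0})$. In both cases, \eqref{eq:length} and \eqref{eq:own} give
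\[
\HH^1(W_1\cap\partial B(0,t))\le\lambda:=C\delta\omega(\delta).
\]
We may assume that $2\lambda\le\delta$. Directly above each point of $\Gamma_1\cap B(0,t)$ there is a point of $W_1\cap\partial B(0,t)$. So the abscissas of the points of $\Gamma_1\cap B(0,t)$ form a set of measure at most $\lambda$.

Let $y=(y_1,y_2)\in\Gamma_1$ satisfy $|y|=\delta$, and let $0<s\le2\lambda$. By \eqref{eq:second}, the two points of $\Gamma_1$ with abscissas $y_1\pm s$ have their midpoint within $Cs\omega(s)$ of $y$. So one of them, $y'$, satisfies $y\cdot(y'-y)\le C\delta s\omega(s)$. Then
\[
|y'|^2\le\delta^2+C\delta s\omega(s)+2s^2,\qquad\text{whence}\qquad |y'|\le\delta+C\delta\omega(\delta)^2 .
\]
The abscissas of the points of $\Gamma_1$ that satisfy the last inequality therefore have measure at least $2\lambda$. One of these points must lie outside $B(0,t)$. Hence $t\le\delta+C\delta\omega(\delta)^2$, and the bound for $d_-=2t-\delta$ follows.
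\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:3}]
Let $p\in\Sigma$, and let $H$ be given by the Height Lemma. For large $h$, put
\[
\mu(h)=\min\{\delta(x):x\in A\cup A',\ H(x)\le h\}.
\]
This is the minimum of a positive continuous function over a compact set. The function $\mu$ is nonincreasing and tends to $0$, and the minimizers tend to $p$ as $h\to\infty$. Write $\mu_n=\mu(n/2)$.

\emph{The gaps shrink slowly.} For large $n$, let $x$ be a minimizer for $\mu_{n+1}$. Number the leaves at $x$ as in \eqref{eq:height}, and let $y$ be a point of $\Gamma_{-1}$ nearest to $x$. Then $H(y)\le H(x)-1/2\le n/2$. By \eqref{eq:gap} and the Equal Gaps Lemma,
\[
\mu_n\le\delta(y)\le|x-y|\le\mu_{n+1}+C\mu_{n+1}\psi(\mu_{n+1}).
\]
Since $\psi$ is nondecreasing, it follows that
\begin{equation}\label{eq:osgood}
\int_{\mu_{n+1}}^{\mu_n}\frac{dr}{\psi(r)}\le C\mu_{n+1}.
\end{equation}

\emph{The gaps are summable.} For $z\in\R^2\setminus\{p\}$ close to $p$, let $z^*$ be a point of $\Gamma$ nearest to $z$. Then $|z^*-p|\le2|z-p|$, and $z^*\ne p$ by Corollary \ref{cor:touch}. We also have $|z-z^*|\le\delta(z^*)$. Indeed, if $z\ne z^*$, then the disc $B(z,|z-z^*|)$ misses $\Gamma$ and is tangent to it at $z^*$, so its diameter is at most $\max_\pm|\sigma^\pm(z^*)-z^*|\le2\delta(z^*)$. In particular $|z-p|\ge99\delta(z^*)$.

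Fix $z_0\neq p$ close to $p$, and let $z_{j+1}$ be the point of the segment $[z_j,p]$ at distance $\delta(z_j^*)$ from $z_j$. By the last inequality, this sequence never reaches $p$. We have
\[
|z_{j+1}^*-z_j^*|\le2|z_{j+1}-z_j^*|\le4\delta(z_j^*),
\]
so $H(z_{j+1}^*)\le H(z_j^*)+5$ by \eqref{eq:height}. Therefore
\[
\sum_{j\ge0}\mu\big(H(z_0^*)+5j\big)\le\sum_{j\ge0}\delta(z_j^*)\le|z_0-p| .
\]
As $\mu$ is monotone, $\sum_n\mu_n<\infty$. Summing \eqref{eq:osgood}, we conclude that $\int_0^1dr/\psi(r)<\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:examples}}\label{sec:examples}

The examples are double spirals that wind along ellipses, so that no circle can follow a strand for long. Where the spiral is coarse compared with the radius, the defect is small by odd symmetry. Where it is very fine, the defect is small by oscillation. The next lemma handles the first regime.

\begin{lemma}[Odd Symmetry Lemma]\label{lem:odd}
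Let $n\ge2$, and let $h$ be a function on the unit sphere $\mathbb S^{n-1}$ with $\|h-y_1\|_{C^2}\le\kappa$. Let $O:\R\to[-1,1]$ be a Borel function that is odd almost everywhere. Then
\[
\Big|\int_{\mathbb S^{n-1}}O(h)\,d\HH^{n-1}\Big|\le
\begin{cases}C\kappa^{1/2},&n=2,\\ C_n\kappa,&n\ge3.\end{cases}
\]
\end{lemma}

\begin{proof}
We may assume that $\kappa$ is small. The maximum $h_+$ and the minimum $h_-$ of $h$ are attained within $C\kappa$ of the poles $e_1$ and $-e_1$. Composing $h$ with a diffeomorphism that is $C_n\kappa$-close to the identity in $C^2$ changes the integral by at most $C_n\kappa$. So we may assume that they are attained at the poles.

Along a meridian, with polar angle $\theta$, the function $h-\cos\theta$ has second derivative at most $C_n\kappa$ in absolute value, and its first derivative vanishes at $0$ and $\pi$. Hence $-h'/\sin\theta$ is within $C_n\kappa$ of $1$. Integrating from each pole, so is $(h_+-h)(h-h_-)/\sin^2\theta$. Thus, up to a factor within $C_n\kappa$ of $1$, the image under $h$ of the measure $\sin^{n-2}\theta\,d\theta$ has density
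\[
\big[(h_+-t)(t-h_-)\big]^{(n-3)/2}\,\mathbf 1_{(h_-,h_+)}(t).
\]
Since $|h_\pm\mp1|\le\kappa$, the $L^1$ distance from this function to the even function $(1-t^2)^{(n-3)/2}\mathbf 1_{(-1,1)}(t)$ is at most $C\kappa^{1/2}$ if $n=2$, and at most $C_n\kappa$ if $n\ge3$.
\end{proof}

\begin{proposition}\label{prop:example}
Let $\psi:(0,1]\to(0,\infty)$ satisfy $\psi(0+)=0$ and $\int_0^1dr/\psi(r)<\infty$, with $\psi(r)/r$ nonincreasing. Then there is a Jordan curve $\Gamma$ with $\Sigma=\{0\}$ such that, for all $x\in\Gamma$ and all small $r$,
\[
\el(x,r)\le C\psi(r)^{1/2},\qquad\ea(x,r)\le C\psi(r).
\]
\end{proposition}

\begin{proof}
Constants may now depend on $\psi$. Note that $r\le C\psi(r)$.

\emph{Step 1: the curve.} The function $G(u)=e^{-u}/\psi(e^{-u})$ is nonincreasing and integrable on $[0,\infty)$. For $v\ge0$, define
\[
\ell(v)=\sum_{j\ge0}\big(G(2^j/20)+4^{-j}\big)e^{-v/2^j}.
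\]
This function is smooth and decreasing, $|\ell'|\le\ell$, and $\ell$ is integrable by Cauchy condensation. The term with $2^j\le v<2^{j+1}$ shows that
\begin{equation}\label{eq:ell}
\ell(v)\ge e^{-2}\big(G(v/20)+v^{-2}\big)\qquad\text{for }v\ge1 .
\end{equation}
Let $q(z)=(z_1^2+2z_2^2)^{1/2}$. For small $z\ne0$, define $U$, $\Lambda$ and a phase $\varphi$, the last modulo $2\pi$, by
\[
\int_{U(z)}^\infty\ell(v)\,dv=q(z),\qquad\Lambda(z)=\ell(U(z)),\qquad\varphi(z)=e^{U(z)}+\arg z .
\]
Then $U\to\infty$ as $z\to0$, and $\nabla U=-\nabla q/\Lambda$. From $|\ell'|\le\ell$ we get $\Lambda\le q$ and $|\nabla\Lambda|\le|\nabla q|\le\sqrt2$. Since also $|\nabla q|\ge1$ and $|D^2q|\le C/q$, we have, near $0$,
\begin{equation}\label{eq:phase}
|\nabla\varphi|\ge c\,e^U/\Lambda,\qquad|D^2\varphi|\le Ce^U/\Lambda^2 .
\end{equation}
On a disc $B(x,\Lambda(x)/4)$, the functions $\Lambda$ and $e^U$ are comparable to their values at $x$.

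Fix a small $q_0>0$. The set $\{0<q\le q_0,\ \sin\varphi=0\}$ consists of two disjoint smooth arcs, each of which crosses each level ellipse of $q$ once. Together with $0$ they form a Jordan arc. Close it up in $\{q>q_0\}$ to obtain a Jordan curve $\Gamma$ that is smooth away from $0$. Since $\arg z\to-\infty$ along both arcs, $\Sigma=\{0\}$.

Let $O(t)=1$ if $\sin t>0$, and $O(t)=-1$ otherwise. After adding $\pi$ to $\varphi$ if necessary, the function $f=2\cdot\mathbf 1_{\Omega^+}-1$ equals $O(\varphi)$ on $\{0<q<q_0\}$. Outside a fixed neighborhood of $0$, smoothness shows that both defects are at most $Cr$. So let $x\in\Gamma$ be close to $0$, let $r$ be small, and put $u=\log(1/r)$.

\emph{Step 2: the case $x\neq0$ and $U(x)\le20u$.} By \eqref{eq:ell}, $\Lambda(x)\ge e^{-2}r/\psi(r)$. In particular $r<\Lambda(x)/4$. By \eqref{eq:phase}, the function
\[
h(y)=\frac{\varphi(x+ry)-\varphi(x)}{r|\nabla\varphi(x)|},\qquad|y|\le1,
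\]
is within $Cr/\Lambda(x)\le C\psi(r)$, in $C^2$, of a linear function with unit gradient. Since $\varphi(x)\in\pi\Z$, the function $t\mapsto O(\varphi(x)+r|\nabla\varphi(x)|t)$ is odd almost everywhere. Lemma \ref{lem:odd} with $n=2$ gives the bound for $\el$. With $n=4$ it gives the bound for $\ea$, because the projection from $\mathbb S^3$ to the unit disc carries surface measure to a multiple of area.

\emph{Step 3: the case $x=0$ or $U(x)>20u$.} By \eqref{eq:ell}, $\ell(20u)\ge2r$. Hence $U\ge20u-1$, that is $e^U\ge r^{-20}/e$, on $\overline{B(x,r)}\setminus\{0\}$. We claim that every circle $z(\theta)=\zeta+te^{i\theta}$ contained in $\overline{B(x,r)}$, with $t\ge r^2$, satisfies
\begin{equation}\label{eq:osc}
\Big|\int_0^{2\pi}f(z(\theta))\,d\theta\Big|\le Cr .
\end{equation}
This gives $\el(x,r)\le Cr$ and $\ea(x,r)\le Cr$, and completes the proof.

Primes now denote derivatives in $\theta$ along the circle. The function $(q^2)'$ is $t^2\sin2\theta$ plus a trigonometric polynomial of degree at most one. So
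\[
|(q^2)'|=\tfrac12t^2\prod_{j=1}^4|e^{i\theta}-w_j|
\]
for some $w_j\in\mathbb C$. Discard the $\theta$ for which $|z(\theta)|<r^3$, or $|e^{i\theta}-w_j|<r$ for some $j$. They have measure at most $Cr$. On the boundedly many intervals that remain,
\[
|q'|\ge cr^8,\qquad|q''|\le Cr^{-1},\qquad|(\arg z)'|\le r^{-2},\qquad|(\arg z)''|\le Cr^{-4}.
\]
Since $(e^U)'=-e^Uq'/\Lambda$, $|\Lambda'|\le|q'|$ and $\Lambda\le1$, we obtain
\[
|(e^U)'|\ge cr^{-12},\qquad\frac{|(e^U)''|}{|(e^U)'|^2}\le e^{-U}\Big(2+\frac{\Lambda|q''|}{|q'|^2}\Big)\le Cr^3 .
\]
Hence $|\varphi'|\ge cr^{-12}$ and $|\varphi''|/|\varphi'|^2\le Cr^3$. Let $O_1$ be a bounded primitive of $O$. On each of the remaining intervals,
\[
\Big|\int O(\varphi)\,d\theta\Big|=\Big|\Big[\frac{O_1(\varphi)}{\varphi'}\Big]+\int O_1(\varphi)\frac{\varphi''}{(\varphi')^2}\,d\theta\Big|\le Cr^3 .
\]
This proves \eqref{eq:osc}.
\end{proof}

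\begin{proof}[Proof of Theorem \ref{thm:examples}]
Parts (a) and (b) are Proposition \ref{prop:example} with $\psi=\omega$ and $\psi=\omega^2$.

For (c), take $\psi(r)=r\log^2(e^2/r)$. Translate the resulting domain, along with $U$, $\Lambda$ and $\varphi$, into the half-plane $\{z_1>1\}$. For $y=(y',y_n)\in\R^{n-1}\times\R$, let $\Pi(y)=(|y'|,y_n)$, and put $D=\Pi^{-1}(\Omega^+)$. Then $\partial D$ is homeomorphic to $\Gamma\times\mathbb S^{n-2}$. If it were a $C^1$ hypersurface, it would be transverse to the half-planes through the axis by rotation invariance, and $\Gamma$ would be $C^1$.

Let $x\in\partial D$. As before, we may assume that $\Pi(x)$ is close to the spiral point. The map $\Pi$ is $1$-Lipschitz, has bounded second derivatives near $\partial D$, and satisfies $|\nabla(\varphi\circ\Pi)|=|\nabla\varphi|\circ\Pi$. So if $\Pi(x)$ falls under Step 2, the same argument applies to $\varphi\circ\Pi$, and Lemma \ref{lem:odd} in dimension $n$ gives the bound $C\psi(r)$.

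Suppose that $\Pi(x)$ falls under Step 3. Write $y=(s\xi,y_n)$ and $x=(s_0\xi_0,x_n)$, with $s,s_0>0$ and $\xi,\xi_0\in\mathbb S^{n-2}$. If the sphere $\partial B(x,r)$ meets the half-plane with direction $\xi$, it does so in a circle of radius $t_\xi$, where
\[
t_\xi^2=r^2-s_0^2\big(1-(\xi\cdot\xi_0)^2\big).
\]
The map $\Pi$ carries this circle isometrically into $\overline{B(\Pi(x),r)}$. If $\theta$ is the angle on the circle, then by the coarea formula the surface measure of the sphere is $rs^{n-2}\,d\theta\,d\xi$, and $|s/s_0-1|\le r$. The directions with $t_\xi<r^2$ carry a proportion at most $Cr^2$ of this measure. For the other directions, \eqref{eq:osc} applies. So the mean of $f\circ\Pi$ over the sphere is at most $Cr$ in absolute value, which proves (c).
\end{proof}

\end{document}
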